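\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\title[The universality threshold for binary factor analysis]
{The Universality Threshold\\ for Binary Factor Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
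\keywords{Factor analysis, restricted Boltzmann machines, universal
approximation, tropical geometry, Hadamard products}

\begin{abstract}
We determine, for almost all $n$, the least number of hidden nodes for which
the binary factor analysis model, or restricted Boltzmann machine, on $n$
observed nodes is dense in the probability simplex. It equals
$\lceil 2^n/(n+1)\rceil-1$, the number predicted by counting parameters. For
every large $n$, at most one more node is needed. More precisely, the model
contains every strictly positive distribution once it has $O(\log^2 n)$ more
parameters than the dimension of the simplex. The same holds for the
surjectivity of the tropical model, and for writing complex tensors without
zero entries as Hadamard products of tensors of rank two. The proof constructs
a single region of linearity of the tropical parameterization whose image is
the whole space.
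\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A statistical model with hidden variables is constrained both by equations and
by inequalities. As hidden variables are added, the equations usually disappear
when there are enough parameters. The inequalities can survive much longer, and
dimension counts say nothing about them. In this paper we show that, for large
binary factor analysis models, the two kinds of constraints disappear
essentially together.

Let $\cF_{n,m}$ be the undirected graphical model of the complete bipartite
graph $K_{n,m}$, with $n$ observed and $m$ hidden binary nodes, marginalized
over the hidden ones. In machine learning it is called the \emph{restricted
Boltzmann machine}. We call it \emph{universal} if it is dense, in the
Euclidean topology, in the simplex of distributions on $\{0,1\}^n$. Cueto, Tobis
and Yu \cite{CTY} computed the degree and the Newton polytope of the
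hypersurface given by $\cF_{4,2}$. For the whole family, they singled out two
questions: the dimension, and the number of hidden nodes needed for density.
The first was settled in most cases by Cueto, Morton and Sturmfels \cite{CMS},
and in general by Mont\'ufar and Morton \cite{MM17}. The dimension is
$\min\{(m+1)(n+1),2^n\}-1$, so the model is full-dimensional exactly when $m$ is
at least
\[
E(n):=\Big\lceil \frac{2^n}{n+1}\Big\rceil-1 .
\]
The second question has remained open.

\begin{problem}[{\cite[Section 1]{CTY}, \cite[Section 9]{Review}}]
Find the least $m=U(n)$ such that $\cF_{n,m}$ is universal. Do the same for the
tropical model.
\end{problem}

Clearly $U(n)\ge E(n)$. The inequality can be strict: $\cF_{3,1}$ is
full-dimensional, while even $\cF_{3,2}$ is not universal \cite{MM15}. Upper
bounds of order $2^n$ appear in \cite{FH,Younes,LRB}, and Mont\'ufar and Ay
\cite{MA} obtained $2^{n-1}-1$. The best published bound that we know is that of
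Mont\'ufar and Rauh \cite{MR}, namely $U(n)\le 2(\log n+1)\,2^n/(n+1)$. Our main
results are the following. We write $[s]_+=\max\{s,0\}$.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following hold whenever $n\ge n_0$ and
\[
(m+1)(n+1)\ \ge\ 2^n+12(\log_2 n)^2 .
\]
\begin{enumerate}
\item[(a)] Every strictly positive distribution on $\{0,1\}^n$ belongs to
$\cF_{n,m}$.
\item[(b)] Every real function on $\{0,1\}^n$ equals
$\ell_0+[\ell_1]_++\dots+[\ell_m]_+$ for some affine functions
$\ell_0,\dots,\ell_m$.
\item[(c)] Every complex $2\times\dots\times2$ tensor of order $n$ with no zero
entry is a Hadamard product of $m$ tensors of rank at most two.
\end{enumerate}
\end{theorem}

Since one hidden node carries $n+1$ parameters, the error term is a vanishing
fraction of a node.

\begin{theorem}\label{thm:exact}
For all large $n$ we have $U(n)\in\{E(n),E(n)+1\}$. The equality
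\[
U(n)=\Big\lceil \frac{2^n}{n+1}\Big\rceil-1
\]
holds for a set of $n$ of natural density one, which contains all large $n$ with
$n+1$ prime. The same statements hold for the least $m$ with any one of the
properties \textup{(a)}, \textup{(b)}, \textup{(c)}.
\end{theorem}

Part (b) concerns the tropical version of the problem. In the language of
Antolini, Mont\'ufar and Oneto \cite{AMO}, part (c) bounds the maximal Hadamard
rank of tensors without zero entries. They bound it by twice the generic rank.
Here the generic rank is $E(n)$, so the two ranks agree for almost all $n$. We
have not estimated $n_0$, and the value that our proof gives is very large.

The paper is organized as follows. In Section~\ref{sec:model} we reduce
Theorem~\ref{thm:main} to finding one zero of the tropical parameterization at
which its differential is surjective. In Section~\ref{sec:small} we study a
convex function on a cube of dimension about $2\log_2 n$. It has many
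decompositions into rectified linear functions, with varying numbers of terms,
and $O(\log n)$ further nodes cancel it. In Section~\ref{sec:certificate} we cut
$\{0,1\}^n$ into copies of the small cube and glue such decompositions together.
A flow on the hypercube matches equations with parameters, and the rank is
certified by a determinant that is multilinear in a family of local switches.
Section~\ref{sec:threshold} deduces Theorem~\ref{thm:exact}.

\section{The model and its tropicalization}\label{sec:model}

Let $Q=\{0,1\}^n$, and let $\Aff(Q)$ be the space of real affine functions on
$Q$. It has dimension $d:=n+1$. Summing over the hidden nodes shows that
$\cF_{n,m}$ consists of the distributions of the form
\begin{equation}\label{eq:param}
e^{\ell_0}\prod_{j=1}^m\big(1+e^{\ell_j}\big),
\qquad \ell_0,\dots,\ell_m\in\Aff(Q).
\end{equation}
Each factor $1+e^{\ell_j}$ is a tensor of rank at most two, and remains so after
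multiplication by $e^{\ell_0}$. The tropical parameterization of \cite{CMS} is
the piecewise linear map
$(\ell_0,\dots,\ell_m)\mapsto\ell_0+\sum_j[\ell_j]_+$.

\begin{definition}\label{def:cert}
A \emph{certificate with $m$ nodes} is a list $\ell_1,\dots,\ell_m\in\Aff(Q)$ of
functions without zeros on $Q$ such that
\begin{enumerate}
\item[(i)] $\sum_j[\ell_j]_+\in\Aff(Q)$, and
\item[(ii)] $\Aff(Q)+\sum_j\one_{\{\ell_j>0\}}\cdot\Aff(Q)=\RR^Q$.
\end{enumerate}
\end{definition}

Condition (ii) is the rank condition used in \cite{CMS}, following Draisma
\cite{Draisma}, to compute dimensions. Condition (i) turns it into a global
statement.

\begin{proposition}\label{pr:cert}
If there is a certificate with $m$ nodes, then statements \textup{(a)},
\textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Put $\ell_0=-\sum_j[\ell_j]_+$. By (ii) there are linear maps
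$T_j\colon\RR^Q\to\Aff(Q)$ with $f=T_0f+\sum_j\one_{\{\ell_j>0\}}T_jf$ for all
$f$. Set $\ell_j'=\tau\ell_j+T_jf$ for $0\le j\le m$. Then
$\ell_0'+\sum_j\one_{\{\ell_j>0\}}\ell_j'=f$ for every $\tau$. For large $\tau$
and $j\ge1$, the functions $\ell_j'$ and $\ell_j$ have the same signs. This
proves (b).

The tensor \eqref{eq:param} with parameters $\ell_j'$ equals
$\exp(f+\epsilon_\tau(f))$, where
\[
\epsilon_\tau(f)=\sum_{j=1}^m\log\big(1+e^{-\operatorname{sign}(\ell_j)\ell_j'}\big).
\]
As $\tau\to\infty$, this tends to zero uniformly for $f$ in a bounded set. Given
$f_0$, the continuous map $f\mapsto f_0-\epsilon_\tau(f)$ therefore preserves the
closed unit ball around $f_0$ when $\tau$ is large. At a fixed point, which
exists by Brouwer's theorem, the tensor equals $e^{f_0}$. This proves (a). For
(c), extend the $T_j$ to $\CC^Q$ and use the principal logarithm.
\end{proof}

Brouwer's theorem is used in a similar way, for sigmoid belief networks, by
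Smirnov \cite{Smirnov}.

\section{Decompositions on a small cube}\label{sec:small}

From now on $n$ is large, and all implied constants are absolute. Put
\begin{gather*}
\sigma=\big\lfloor\log_2n-\tfrac14\log_2\log_2n\big\rfloor,\qquad
h=\sigma-5,\qquad t=\sigma+h+1,\qquad k=n-t,\\
R=2^\sigma,\qquad H=2^h=R/32 .
\end{gather*}
Thus $t\le2\log_2n-4$, $d=t+k+1$ and $R\asymp H\asymp k\,t^{-1/4}$. In this
section we work on the cube $X=\{0,1\}^t$, which has $2RH$ points.

\subsection{Ordering the points}

Call the coordinates of $X$ by $a_1,\dots,a_h,b_0,b_1,\dots,b_\sigma$. Define
\[
a=\sum_{j=1}^h2^{j-1}a_j,\qquad r=a+b_0,\qquad
u=10^{\sigma+1}r+\sum_{i=0}^\sigma10^ib_i .
\]
The linear function $u$ is injective on $X$. List the points as
$y_0,\dots,y_{2RH-1}$ in increasing order of $u$, and let $M=\max u$. The level
sets of $r$ are the \emph{rows}. The \emph{end rows} $r=0$ and $r=H$ are faces of
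$X$ with $R$ points, and the position of a point in such a row has binary digits
$b_\sigma\cdots b_1$. The \emph{interior rows} have $2R$ points, and there the
position has digits $b_\sigma\cdots b_1b_0$.

For $1\le L<2RH$, the \emph{gap} $L$ lies between $y_{L-1}$ and $y_L$. We put
\[
\Delta_L=y_L-y_{L-1}\in\RR^t,\qquad D_Lf=f(y_L)-f(y_{L-1})\quad(f\in\RR^X).
\]
The odd multiples of $R$ are the gaps between rows, and the even multiples of $R$
are the midpoints of interior rows. A gap is \emph{lower} if $L\le RH$ and
\emph{upper} otherwise. Let $\omega=(10^\sigma-1)/9$ and
$\gamma=10^\sigma-\omega>8\omega$. Since complementation sends $u$ to $M-u$, we
have
\begin{equation}\label{eq:spacing}
u(y_{R/2-1})<\omega,\quad u(y_{RH-1})=\frac{M-\gamma}2,\quad
u(y_{RH})=\frac{M+\gamma}2,\quad u(y_{2RH-R/2})>M-\omega .
\end{equation}

\subsection{Tiles and holes}

A \emph{tile} on the gap $L$ is a pair $(\alpha,\beta)$ of positive numbers,
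regarded as masses at $y_{L-1}$ and $y_L$. Its \emph{weight} is $w=\alpha+\beta$
and its \emph{breakpoint} is $\lambda=(\alpha u(y_{L-1})+\beta u(y_L))/w$. For
either sign we have, on $X$,
\begin{equation}\label{eq:tile}
w\,[\pm(u-\lambda)]_+=\alpha\,[\pm(u-u(y_{L-1}))]_++\beta\,[\pm(u-u(y_L))]_+ .
\end{equation}
Hence a sum of such functions with a common sign depends only on the total mass
at each point.

\begin{example}\label{ex:trade}
Three consecutive tiles $(1,1),(1,1),(1,1)$ give the same masses as the two tiles
$(1,2),(2,1)$ separated by an empty gap. For $s\in\{0,1,2,3\}$ this reads
\[
2[s-\tfrac12]_++2[s-\tfrac32]_++2[s-\tfrac52]_+=3[s-\tfrac23]_++3[s-\tfrac73]_+ .
\]
Identities of this kind will let us prescribe the number of nodes exactly. \qed
\end{example}

The \emph{default tiling} has one tile on each gap $L$. It is
\[
(1,1)\ \text{ if }L\equiv1,2,\qquad
(\tfrac32,\tfrac12)\ \text{ if }L\equiv3,\qquad
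(1+\varepsilon_L,1)\ \text{ if }L\equiv0\pmod 4,
\]
where $\varepsilon_L\in\{0,1\}$ is as follows. Let $\nu$ be the $2$-adic valuation
of $L$. We put $\varepsilon_L=0$ if $\nu=2$ or $\nu=\sigma$, and $\varepsilon_L=1$
if $\nu=3$ or $\nu>\sigma$. For $4\le\nu<\sigma$, the value $\varepsilon_L$ depends
only on $\nu$ and on whether $L$ lies in row $0$, in row $H$, or in an interior
row. We fix these remaining values by the next lemma.

\begin{lemma}\label{lm:weight}
The values $\varepsilon_L$ can be chosen so that the lower tiles and the upper
tiles both have total weight $(k+1)W$, where $W$ is an integer and
$W=(33/16+o(1))RH/k$.
\end{lemma}

\begin{proof}
If all free values are zero, the two totals are $\Lambda$ and $\Lambda-3$, where
$\Lambda=33RH/16+O(H)$. The multiples of $R$ cut $X$ into $2H$ blocks. A block has
$R/2^{\nu+1}$ gaps of valuation $\nu$, so the free values can add any integer from
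$0$ to $R/16-1=2H-1$ to its weight. Write the least nonnegative residue of
$-\Lambda$ modulo $k+1$ as $(H-1)I+I'$ with $0\le I'<H-1$. Then $I=O(t^{1/4})$.
Add $I$ to each block in an interior row, $I'$ to row $0$, and $I'+3$ to row $H$.
\end{proof}

The \emph{window} of a gap $L$ is $\{L-3,\dots,L+3\}$. A \emph{site} is a gap
$L\ne RH$ with
\[
L\equiv0,\ 8,\ 16,\ 32,\ 44,\ 54,\ 64\ \text{ or }\ 77\pmod{128}.
\]
The windows of sites are pairwise disjoint. They avoid the gap $RH$ and the
residues $81,\dots,124$. Between any two consecutive multiples of $R$, and for
each $\nu<\sigma$, at least a fraction $1/64$ of the gaps of valuation $\nu$ are
sites.

\begin{lemma}\label{lm:open}
Let $L$ be a site, or let $L\equiv100\pmod{128}$. One can delete the tile on $L$
and modify the other tiles in its window, without changing the total mass at any
point, so that all weights remain $2$ or $3$ and both weights occur on each side
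of $L$ within the window.
\end{lemma}

\begin{proof}
The tiles on $L\pm1$ have weight $2$; for $L\equiv77$ this uses
$\varepsilon_{L-1}=0$. If the tile on $L$ is $(1,1)$, add its two masses to these
tiles, as in Example~\ref{ex:trade}. Otherwise the tiles on $L-2,\dots,L+1$ are
$(1,1),(\frac32,\frac12),(2,1),(1,1)$. Replace those on $L-2$, $L-1$, $L+1$ by
$(1,2),(\frac12,\frac52),(2,1)$. In both cases $L\pm1$ now have weight $3$, while
$L-3$ and one of $L+2$, $L+3$ have weight $2$.
\end{proof}

We call this operation \emph{opening} $L$, and the empty gap a \emph{hole}. The
reason for the bit $b_0$ in the definition of $r$ is that it makes holes available
in all directions.

\begin{lemma}\label{lm:types}
There is a basis $\cB$ of $\RR^t$ with the following property, both for the lower
and for the upper sites. Each vector of $\cB$ equals $\Delta_L$ for $\Omega(R)$
sites $L$. Apart from $O(\log t)$ vectors, which we call \emph{rare}, each equals
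$\Delta_L$ for at least $kt$ sites.
\end{lemma}

\begin{proof}
Let $\kappa_j\in\RR^t$, $1\le j\le h$, be the change in the digits of $a$ when
adding one to $a$ turns on $a_j$ and turns off $a_1,\dots,a_{j-1}$. Define
$\kappa'_i$, $1\le i\le\sigma$, in the same way for $b_1,\dots,b_\sigma$. Let
$\mathbf e$ be the unit vector of $b_0$, and $\mathbf b$ the sum of the unit vectors
of $b_1,\dots,b_\sigma$. The vectors $\kappa_j,\kappa_i',\mathbf e$ form a basis of
$\RR^t$. Let $\cB$ consist of the following $t$ vectors.
\begin{itemize}
\item $\mathbf e-\kappa_j$. It occurs at the odd gaps of the interior rows $r$ of
valuation $j-1$, hence at $\Omega(RH/2^j)$ sites of each half. (For $j=h$ there is
one such row, and it is shared by the two halves.)
\item $\kappa_i'+\kappa_1-\mathbf e$. It occurs in the odd rows, just before the
positions of valuation $i$, hence at $\Omega(RH/2^i)$ sites of each half.
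\item $\kappa_1+\kappa_2-\mathbf e-\mathbf b$. It occurs between rows $r$ and $r+1$
for $r\equiv1\pmod4$, hence at $\Omega(H)$ sites of each half.
\end{itemize}
Their span contains the $\kappa_i'$, hence $\mathbf b$, hence $\mathbf e$, hence the
$\kappa_j$. The bound on the rare vectors follows from
$kt/R\asymp kt/H\asymp t^{5/4}$.
\end{proof}

\subsection{Cancelling the sum}

Let $\mu(y)$ be the total mass at $y$ in the default tiling, and put
\[
G(x)=\frac12\sum_{y\in X}\mu(y)\,|u(x)-u(y)| .
\]

\begin{lemma}\label{lm:quadratic}
There are polynomials $q,q_0,q_H$ of degree at most two, with $q_0$ and $q_H$
depending only on $b_1,\dots,b_\sigma$, such that
$G=q+\one_{\{r=0\}}q_0+\one_{\{r=H\}}q_H$ on $X$.
\end{lemma}

\begin{proof}
The two extreme points contribute affine functions, so we may change their masses
to $2$ and $\frac32$. The masses then follow the pattern
$2,2,\frac52,\frac32+\varepsilon$ along each row, in the same way in all interior
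rows. As a function of the position in a row, $\mu$ is thus a linear combination of
functions $\mu'$ of two kinds: a function of the last $\nu=2$ digits, or the
indicator that the last $\nu$ digits are all $1$.

We claim that $\sum_y\mu'(y)|u(x)-u(y)|$, with $x$ and $y$ in one row, is quadratic
in the digits of $x$. Group the terms by the highest digit $b_i$ in which $y$
differs from $x$. If it is not among the last $\nu$ digits, the group contributes
$2b_i(x)-1$ times an affine function. The remaining $y$ agree with $x$ outside the
last $\nu$ digits. For $\mu'$ of the first kind they contribute a function of two
bits. For the second kind only one $y$ contributes, it has $u(y)\ge u(x)$, and its
term is affine. This proves the claim.

A row $r'$ that does not contain $x$ contributes
$\operatorname{sign}(r(x)-r')(A_{r'}u(x)-B_{r'})$ to $G(x)$, for constants
$A_{r'},B_{r'}$. For interior $r'$, the number $A_{r'}$ does not depend on $r'$,
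and $B_{r'}$ is affine in $r'$. Summing over $r'$ and using the claim, we see that
$G$ agrees with one quadratic polynomial $q$ on all interior rows. On an end row,
the other rows contribute affine functions, so $G-q$ is quadratic there.
\end{proof}

\begin{proposition}\label{pr:helper}
Let $K=3t-2$. There are $K$ affine functions $\ell_F$ without zeros on $X$ such
that $G+\sum_F[\ell_F]_+$ is affine, and with the following property. The span
$\cU$ of $1$ and the functions $\one_{\{\ell_F>0\}}$ has dimension $K+1$, and there
are $K$ sites whose functionals $D_L$ form a basis of $(\cU/\RR)^*$.
\end{proposition}

\begin{proof}
Write $a_0=b_0$ and $\bar a_j=1-a_j$. The end rows have indicators $a_0\cdots a_h$
and $\bar a_0\cdots\bar a_h$. Consider the $t+2h+2\sigma=K$ faces $F$ whose
indicators are the $t$ coordinates and the products
\begin{gather*}
a_0\cdots a_j\quad(1\le j\le h),\qquad \bar a_j\cdots\bar a_h\quad(0\le j<h),\\
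a_0\cdots a_hb_i,\qquad\bar a_0\cdots\bar a_hb_i\quad(1\le i\le\sigma).
\end{gather*}
By Lemma~\ref{lm:quadratic}, $-G=\alpha_X+\sum_F\one_F\alpha_F$ with affine
functions $\alpha_X,\alpha_F$. We make the $\alpha_F$ positive by the descending
procedure of Mont\'ufar and Rauh \cite{MR}. Each $\one_F$ equals $\one_{F'}\xi$,
where $\xi$ is a coordinate or its complement, and $F'$ is a larger face on the
list or $X$ itself. Starting with the smallest faces, add a large constant $C$ to
$\alpha_F$ and subtract $C\xi$ from $\alpha_{F'}$. In the end $\alpha_F>0$ for all
$F$. Let $\ell_F$ be $\alpha_F$ minus a large multiple of the Hamming distance to
$F$, which is an affine function. Then $[\ell_F]_+=\one_F\alpha_F$ and
$\{\ell_F>0\}=F$.

In a linear relation among $1$ and the $\one_F$, the terms containing a given
$b_i$, $i\ge1$, must cancel among themselves, so their coefficients vanish. Of the
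remaining functions, only $\bar a_0\cdots\bar a_h$ contains the monomial
$a_0a_2\cdots a_h$, and the others have distinct leading monomials. Hence
$\dim\cU=K+1$.

It remains to show that $f\in\cU$ is constant if $D_Lf=0$ at all sites. Such an $f$
is a function of $(a,b_0)$ plus a linear form in $b_1,\dots,b_\sigma$, with one
form for each end row and one for all interior rows. The odd sites show that the
first summand is constant on each interior row. The sites in rows $0$, $1$ and $H$
then show that the three forms vanish on all $\kappa'_i$. So $f$ is constant on
each row, and the gaps between rows are sites.
\end{proof}

\section{Construction of a certificate}\label{sec:certificate}

We first state the result of this section.

\begin{theorem}\label{thm:cert}
If $n$ is large and $(m+1)d\ge2^n+t(K+9)$, then there is a certificate with $m$
nodes.
\end{theorem}

Since $t(K+9)=t(3t+7)\le12(\log_2n)^2$, this and Proposition~\ref{pr:cert} prove
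Theorem~\ref{thm:main}. Appending the constant $-1$ to a certificate gives another
one, so we assume that $m$ is minimal:
\begin{equation}\label{eq:minimal}
0\le(m+1)d-2^n-t(K+9)<d .
\end{equation}
Write $Q=X\times Z$ with $Z=\{0,1\}^k$. We call $X\times\{z\}$ the \emph{slice}
$z$, and we regard $Z$ as the hypercube graph, in which $z$ has neighbors $z+e_j$
modulo $2$. The certificate will consist of the $K$ functions $\ell_F$ and of
$m-K$ functions that are each positive on parts of only $k+1$ slices.

\subsection{Configurations}

Let $P=\lfloor RH/d\rfloor+1$. Then
\[
P\asymp k\,t^{-1/2}=o(R),\qquad W=(33/16+o(1))P .
\]
Among the gaps $L<R/2$ with residues in $\{81,\dots,124\}$ modulo $128$, we choose
$P$ gaps whose default tiles have total weight $W$. In two periods of length $128$
we take the residues $97,\dots,103$, and call these two sets \emph{hub windows}. In
a third, \emph{mixed}, period we take only $98$ and $100$. All these tiles, and
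those on $97$ and $99$, have weight $2$. The choice can be completed in other
periods, since each offers tiles of both weights and $P=o(R)$. We choose $P$ gaps
$L>2RH-R/2$ in the same way. These $2P$ gaps are the \emph{hubs}, and all other
gaps are \emph{spokes}. We give each gap a sign:
\[
+\ \text{ for lower hubs and upper spokes},\qquad
-\ \text{ for upper hubs and lower spokes}.
\]
There are $T^-=RH-P$ negative and $T^+=RH-P-1$ positive spokes. By
Lemma~\ref{lm:weight}, the spokes of each sign have total weight $kW$. The window
of a site consists of spokes of one sign.

\begin{definition}\label{def:config}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item For each $c\in Z$ and each sign, a number $\delta^\pm(c)\in\{0,1,2\}$ and a
set of $P-\delta^\pm(c)$ \emph{nodes} with that sign and with \emph{center} $c$.
They have weights $2$ or $3$, with sum $W$.
\item For each slice $z$, a tiling obtained from the default one by opening some
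sites, and the middle gaps of $\delta^\pm(z)$ hub windows of each sign.
\item For each slice $z$, a bijection from its tiles on hubs to the nodes centered
at $z$, and one from its tiles on spokes to the nodes centered at neighbors of $z$.
Both preserve signs and weights.
\end{enumerate}
\end{definition}

In (1), the numbers of nodes of weight $2$ and $3$ are determined by
$\delta^\pm(c)$, and both are $\Omega(P)$. A node $p$ has one tile in the slice of
its center and one in each neighboring slice. These $k+1$ points of $Z$ are
affinely independent, so there is a unique $\lambda_p\in\Aff(Z)$ whose values there
are the breakpoints of these tiles. With the sign and the weight $w_p$ of $p$, put
\[
\ell_p(x,z)=\pm w_p\,\big(u(x)-\lambda_p(z)\big).
\]

\begin{lemma}\label{lm:identity}
The function $\ell_p$ has no zero on $Q$, and it is negative on all slices at
distance at least two from the center of $p$. Moreover,
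$\sum_p[\ell_p]_++\sum_F[\ell_F]_+$ is affine.
\end{lemma}

\begin{proof}
Let $c$ be the center and let $z=c+\sum_{j\in J}e_j$ with $|J|\ge2$. Then
\[
\lambda_p(z)=\lambda_p(c)+\sum_{j\in J}\big(\lambda_p(c+e_j)-\lambda_p(c)\big).
\]
If $p$ is positive, \eqref{eq:spacing} gives $\lambda_p(c)<\omega$ and
$\lambda_p(c+e_j)>(M+\gamma)/2$, so $\lambda_p(z)>M+\gamma-\omega>M$. If $p$ is
negative, then $\lambda_p(c)>M-\omega$. The highest negative spoke is $RH$, which
always carries the tile $(2,1)$, so $\lambda_p(c+e_j)\le M/2-\gamma/6$. Hence
$\lambda_p(z)<\omega-\gamma/3<0$. In both cases $\ell_p<0$ on the slice $z$. In the
other slices the breakpoint is not a value of $u$.

On each slice, $\sum_p[\ell_p]_+$ is therefore the sum of the functions
\eqref{eq:tile} over all tiles, with the signs of their gaps. Each opening takes
place in a window of one sign, so it does not change this sum. The sum is thus the
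same in all slices, and it differs from $G$ by an affine function because
$[s]_+=(|s|+s)/2$. Now apply Proposition~\ref{pr:helper}.
\end{proof}

So every configuration satisfies condition (i) of Definition~\ref{def:cert}.

\subsection{Certifying the rank}

The \emph{equations} of a slice are the functionals $D_L$, for its holes $L$,
together with
\begin{equation}\label{eq:Phi}
\Phi f=f(y_0)+\sum_{L\text{ negative}}D_Lf
      =f(y_{2RH-1})-\sum_{L\text{ positive}}D_Lf .
\end{equation}
We apply them to functions on $Q$ by restricting to the slice. A tile on the gap
$L$ defines a \emph{step function} on its slice: the indicator of
$\{y_i:i\ge L\}$ if $L$ is positive, and of $\{y_i:i<L\}$ if $L$ is negative. The
step functions of a slice are linearly independent. Its equations are linearly
independent too, and they vanish on the step functions. The two numbers add up to
$|X|$, so the step functions span the common kernel of the equations.

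By Lemma~\ref{lm:identity}, the space $\one_{\{\ell_p>0\}}\cdot\Aff(Z)$ is spanned
by the step functions of the $k+1$ tiles of $p$, extended by zero. Condition (ii)
therefore holds if the equations of all slices take arbitrary prescribed values on
the functions
\begin{equation}\label{eq:test}
f+\sum_p\one_{\{\ell_p>0\}}\,(\theta_p\cdot x),\qquad
f\in\cU\otimes\Aff(Z),\quad\theta_p\in\RR^t .
\end{equation}
We view each equation as a linear form in $f$ and the $\theta_p$, and we must make
these forms linearly independent.

Take two tiles of one slice, on gaps $L_1<L_2$, with the same sign and weight, and
both on hubs or both on spokes. Exchanging their nodes $p$ and $p'$ gives another
configuration. This changes \eqref{eq:test} only in that slice, by the restriction
of $\pm(\theta_p-\theta_{p'})\cdot x$ to $\{y_{L_1},\dots,y_{L_2-1}\}$. We use such
exchanges in two cases, and call them \emph{switches}.
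\begin{itemize}
\item A \emph{switch for $D_L$} uses two gaps in the window of the hole $L$, one on
each side. By Lemma~\ref{lm:open}, there is one of either weight.
\item A \emph{switch for $\Phi$} uses the residues $\{97,99\}$ or $\{98,100\}$ in one
of the two mixed periods. Here $L$ denotes the gap between them, which has the
opposite sign. The four choices have weight $2$, and they realize both signs, on
hubs and on spokes.
\end{itemize}
A switch changes its own equation by the form
\[
\pm\,\Delta_L\cdot(\theta_p-\theta_{p'}),
\]
and it changes no other equation. For the effect on $\Phi$, use the first
expression in \eqref{eq:Phi} if the two tiles are positive, and the second if they
are negative. Borrowing a term from rigidity theory \cite{Tay}, we call
$\Delta\cdot(\theta_p-\theta_{p'})$ a \emph{bar} of \emph{type} $\Delta$ between $p$
and $p'$.

In the $k+1$ slices $0,e_1,\dots,e_k$ we will always open the $K$ sites of
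Proposition~\ref{pr:helper}. We call these sites, their equations, and the equation
$\Phi$ of these slices \emph{reserved}. As $\Phi(1)=1$, the $(k+1)(K+1)$ reserved
equations restrict to a basis of the dual of $\cU\otimes\Aff(Z)$.

\begin{lemma}\label{lm:switch}
Suppose that a configuration has a switch for each unreserved equation, that these
switches use disjoint pairs of tiles, and that their bars are linearly independent.
Then, after performing some of the switches, the functions $\ell_p$ and $\ell_F$
form a certificate.
\end{lemma}

\begin{proof}
Let $\xi_i\in\{0,1\}$ record whether switch $i$ is performed. The matrix of the
equations has rows $A_i+\xi_iB_i$ for the unreserved equations, where $\pm B_i$ is
the bar, and constant rows for the reserved ones. The bars vanish on
$\cU\otimes\Aff(Z)$, so the bars and the reserved rows together are linearly
independent. Choose columns on which they have nonzero determinant. On these
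columns, the minor of our matrix is a polynomial of degree at most one in each
$\xi_i$, and the coefficient of $\prod_i\xi_i$ is that determinant. A nonzero
multilinear polynomial does not vanish at every $0/1$ vector.
\end{proof}

It remains to build such a configuration with $m-K$ nodes.

\subsection{Counting equations}\label{sec:count}

The two nodes of a switch have the same sign, and their centers have the same
parity. This divides the nodes into four \emph{groups} $\Gamma$, and each equation
has to be charged to one of them. A hole at a site of the slice $z$ is charged to
the group with its sign and with the parity opposite to $z$. A hole in a hub window
is charged to the group with its sign and with the parity of $z$. The equation
$\Phi$ can be charged to any group. For now we charge it to the positive group with
the parity of $z$.

Give each negative group $m_\Gamma=\lceil(2^{n-2}+2t)/d\rceil$ nodes, and divide
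the rest of the $m-K$ nodes as evenly as possible between the positive groups. By
\eqref{eq:minimal}, $m_\Gamma=2^{n-2}/d+O(t)$ for all $\Gamma$. The function
$\delta$ on the centers of $\Gamma$ must satisfy
\begin{equation}\label{eq:delta}
\sum_c\big(P-\delta(c)\big)=m_\Gamma .
\end{equation}
Since $2^{n-2}=2^{k-1}RH$, its mean must be $\bar\delta=P-RH/d+O(t2^{-k})$. This
lies in $(0,2)$, because $1/d\le P-RH/d\le1$.

Let $T=T^\pm$ according to the sign of $\Gamma$. By Definition~\ref{def:config},
the number of open sites of this sign in a slice $z$ of the opposite parity must be
\begin{equation}\label{eq:holes}
T-\sum_{c\sim z}\big(P-\delta(c)\big).
\end{equation}
So $\Gamma$ is charged with $2^{k-1}T-km_\Gamma$ sites, with $2^{k-1}P-m_\Gamma$
holes in hub windows and, if it is positive, with $2^{k-1}$ equations $\Phi$. For
both signs the total is $2^{n-2}-(k+1)m_\Gamma$.

We will provide $t(m_\Gamma-2)$ independent bars in $\Gamma$. Let the
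\emph{surplus} $S_\Gamma$ be this number minus the number of unreserved equations
charged to $\Gamma$. If $\rho_\Gamma$ of its equations are reserved, then
\[
S_\Gamma=dm_\Gamma-2t-2^{n-2}+\rho_\Gamma,\qquad
\sum_\Gamma S_\Gamma=(m+1)d-2^n-t(K+9).
\]
Each surplus is $O(kt)$, those of the negative groups are nonnegative, and their
sum lies in $[0,d)$. Hence we can move $O(kt)$ unreserved equations $\Phi$ to other
groups so that $0\le S_\Gamma<d$ for all $\Gamma$. We fix these charges. They do not
depend on the choice of $\delta$ in \eqref{eq:delta}.

\subsection{Routing the bars}\label{sec:route}

The counts now agree globally. The next lemma makes them agree in each slice. Let
$Z_0$ and $Z_1$ be the two parity classes of $Z$, in either order.

\begin{lemma}\label{lm:flow}
Let $q_0,q_1$ be integers and let $\eta$ be an integer function on $Z$ with
$\sum\eta^2\le k^2$. Let $\bar\delta\in[0,2]$, with $2^{k-1}\bar\delta$ an integer.
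For $\delta\colon Z_0\to\{0,1,2\}$ of mean $\bar\delta$, put $q=q_0-d\delta+\eta$ on
$Z_0$ and $q=q_1+\eta$ on $Z_1$. Suppose that $q$ has the same mean $\bar q$ on both
classes. Then, for some such $\delta$, there are integers
$N'(c,z)=\bar q/k+O(1)$ on the edges of $Z$ whose sum at each vertex is the value
of $q$.
\end{lemma}

\begin{proof}
Put $\psi=q-\bar q$ on $Z_0$ and $\psi=\bar q-q$ on $Z_1$. Then
$\psi=-d(\delta-\bar\delta)\one_{Z_0}+\psi'$ with $\|\psi'\|_2\le k$, so
$\|\psi\|_\infty=O(k)$. Let $\cL$ be the graph Laplacian of $Z$, which is invertible
on functions of sum zero, and put $\pi=\cL^{-1}\psi$. The real numbers
$\bar q/k+\pi(c)-\pi(z)$, for adjacent $c\in Z_0$ and $z\in Z_1$, have the required
sums. The incidence matrix of a bipartite graph is totally unimodular, so they can
be rounded up or down with the same sums. It remains to choose $\delta$ with
$\pi(c)-\pi(z)=O(1)$ on all edges.

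Let $z=c+e_j$ and $\chi=(\cL^{-1}-1/k)(\one_c-\one_z)$. Then
\[
\pi(c)-\pi(z)=\frac{\psi(c)-\psi(z)}k+\langle\psi',\chi\rangle
-d\sum_{c'\in Z_0}\big(\delta(c')-\bar\delta\big)\chi(c').
\]
The character of $Z$ indexed by $J\subseteq\{1,\dots,k\}$ has eigenvalue $2|J|$, so
\[
\|\chi\|_2^2=2^{2-k}\sum_{J\ni j}\Big(\frac1{2|J|}-\frac1k\Big)^2=O(k^{-3}).
\]
Indeed, the sets with $|J|<k/4$ are an exponentially small fraction. For the others
the summand is at most $4(k-2|J|)^2/k^4$, and $(k-2|J|)^2$ has mean $k$. The first
two terms of $\pi(c)-\pi(z)$ are thus $O(1)$.

Choose the $\delta(c')\in\{\lfloor\bar\delta\rfloor,\lceil\bar\delta\rceil\}$
independently, with expectation $\bar\delta$. Hoeffding's inequality
\cite{Hoeffding} says that the last sum exceeds $s$ in absolute value with
probability at most $2\exp(-2s^2/\|\chi\|_2^2)$. Take $s=C/k$ with a large constant
$C$. The probability that this happens for one of the $k2^{k-1}$ edges is then less
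than $2^{-k}$. On the other hand, $\delta$ has mean exactly $\bar\delta$ with
probability at least $2^{-k}$, because the mean of a binomial distribution is its
most likely value when it is an integer. So a suitable $\delta$ exists.
\end{proof}

Fix a group $\Gamma$, with centers in $Z_0$. For $c\in Z_0$, let
$\varphi(c)\in\{0,1,2\}$ be the number of unreserved equations $\Phi$ of the slices
$c$ and $c+e_k$ that are charged to $\Gamma$. It is constant outside $O(kt)$
centers. Fix a Hamiltonian path $c_1,z_1,c_2,z_2,\dots$ in $Z$ with $c_i\in Z_0$.
For $z\in Z_1$ we define three numbers.
\begin{itemize}
\item $l(z)=2t$, except that $l(z)=0$ at the last vertex of the path.
\item $\rho(z)\le K$ is the number of reserved sites of the slice $z$ with the sign
of $\Gamma$.
\item $\iota(z)$ is the indicator of some set of $S_\Gamma$ slices.
\end{itemize}
Apply Lemma~\ref{lm:flow}, with $\bar\delta$ given by \eqref{eq:delta}, to
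\[
q(c)=t(P-2)-\varphi(c)-d\,\delta(c),\qquad q(z)=T-kP-\rho(z)-l(z)+\iota(z).
\]
Here $\sum\eta^2=O(kt^2)$, and the two means agree by the definition of the
surplus. We have $\bar q/k=tP/k+O(1)\asymp\sqrt t$. The lemma gives $\delta$, and
the integers $N(c,z)=N'(c,z)+\delta(c)$ satisfy $N(c,z)\asymp\sqrt t$ and
\begin{align}
\sum_{z\sim c}N(c,z)&=t\big(P-\delta(c)-2\big)-\delta(c)-\varphi(c),
\label{eq:out}\\
\sum_{c\sim z}N(c,z)-\iota(z)+l(z)+\rho(z)&=T-\sum_{c\sim z}\big(P-\delta(c)\big).
\label{eq:in}
\end{align}

\subsection{Completing the configuration}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Section~\ref{sec:route}, applied to each group, fixes the functions $\delta^\pm$
and hence the $m-K$ nodes. For each group we now choose the bars and send them to
slices. Then we choose the tilings.

\smallskip\emph{Bars at one center.}
Number the nodes of $\Gamma$ centered at $c$ by increasing weight. There are
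$P-\delta(c)-2$ pairs $(i,i+1)$ of equal weight. Join each pair by $t$ bars whose
types form the basis $\cB$. Next choose $\delta(c)+\varphi(c)\le4$ disjoint pairs of
weight $2$, one for each hole in a hub window of the slice $c$ charged to $\Gamma$,
and one for each equation counted by $\varphi(c)$. In each chosen pair, replace one
type by the vector $\Delta_L\ne0$ that the corresponding switch requires, in such a
way that the types still form a basis. Call the replaced bars \emph{special}, and
all others \emph{ordinary}.

By \eqref{eq:out}, we can distribute the ordinary bars among the $k$ directions
with exactly $N(c,c+e_j)$ in direction $j$. The special bar for $\Phi$ in the slice
$c+e_k$, if there is one, is added to direction $k$. We impose two conditions.
\begin{enumerate}
\item[(A)] The direction of an ordinary bar of rare type $\Delta$ on the pair
$(i,i+1)$ is given by an injection $(i,\Delta)\mapsto j\in\{1,\dots,k-1\}$ that
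does not depend on $c$.
\item[(B)] No two bars in the same direction share a node.
\end{enumerate}
The injection exists because $P\log t=o(k)$. Call a bar \emph{movable} if it is
ordinary and its type is not rare. There are $\Omega(tP)$ movable bars, and each
direction has at most one bar that is not movable. Among the distributions
satisfying (A), take one with the fewest pairs violating (B). A violation would
involve a movable bar $B$, say in direction $j$. Each node lies on at most $2t$
bars, and each direction has $O(\sqrt t)$ bars. So only $O(t^{3/2})$ bars lie in a
direction containing a bar that meets $B$, and only $O(t^{3/2})$ bars meet a bar of
direction $j$. Exchanging $B$ with any other movable bar would reduce the number of
violations. Hence (B) holds.

Send the bars of direction $j$ to the slice $c+e_j$. In each slice with
$\iota(z)=1$, discard one of the ordinary bars that arrive.

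\smallskip\emph{Bars between centers.}
In each slice $z_i$ but the last, add $2t$ \emph{links}, one for each weight and
each type in $\cB$. A link is a bar joining a node of that weight centered at $c_i$
to one centered at $c_{i+1}$. Each center has $\Omega(P)$ nodes of each weight, so we
can choose the links to share no node with each other or with the bars sent to
$z_i$.

All these bars are linearly independent. Indeed, for a fixed center and weight, the
bars form a basis of the space of linear forms in the corresponding $\theta_p$ that
vanish when these vectors are all equal. Modulo those forms, the links of one weight
join consecutive centers of a path by a basis of types. Different weights and
different groups involve disjoint sets of variables.

\smallskip\emph{Tilings.}
In each slice $z\in Z_1$, open the reserved sites with the sign of $\Gamma$. For each
remaining ordinary bar and each link in $z$, open a further site $L$ of that sign
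with $\Delta_L$ equal to its type. Lemma~\ref{lm:types} provides enough distinct
sites. By (A), a rare type is requested at most $P+2=o(R)$ times. The total number
of requests is $O(k\sqrt t)=o(kt)$, and at most $K$ sites are reserved. By
\eqref{eq:in}, the number of sites opened is \eqref{eq:holes}. In each slice
$c\in Z_0$, open $\delta(c)$ hub windows with the sign of $\Gamma$. The four groups
together determine the tiling of every slice.

In a slice $z$, the tiles on spokes of one sign are now as many as the nodes of that
sign centered at neighbors of $z$, and both sets have total weight $kW$. So they have
equally many members of weight $2$, and of weight $3$. The same holds for the tiles
on hubs and the nodes centered at $z$. For each bar that was not discarded, assign
its two nodes to the two tiles of a switch, of the right weight, for its equation.
The pairs of tiles are disjoint, and by construction no node is used twice in a
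slice. So these assignments extend to the bijections of
Definition~\ref{def:config}.

Every unreserved equation now has a switch, and the bars are independent.
Lemma~\ref{lm:switch} gives a certificate with $(m-K)+K=m$ nodes.
\end{proof}

\section{The number of hidden nodes}\label{sec:threshold}

Let $s(n)=(E(n)+1)(n+1)-2^n$ be the number of spare parameters of $\cF_{n,E(n)}$.
It is the least nonnegative residue of $-2^n$ modulo $n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Universality, and each of (a), (b) and (c), requires $(m+1)(n+1)\ge2^n$ for reasons
of dimension, that is, $m\ge E(n)$. For large $n$, Theorem~\ref{thm:main} gives all
four properties for $m=E(n)+1$. It gives them for $m=E(n)$ whenever
\begin{equation}\label{eq:good}
s(n)\ge12(\log_2n)^2 .
\end{equation}
If $n+1$ is an odd prime, then $s(n)=n$ by Fermat's theorem.

It remains to show that \eqref{eq:good} fails for only $o(x)$ values of
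$d=n+1\le x$. Let $\cP$ be the set of primes $p\in[(\log x)^{12},x^{1/3}]$ modulo
which $2$ has order at least $p^{1/3}$. The odd primes $p\le y$ with smaller order
divide $\prod_{1\le j<y^{1/3}}(2^j-1)$. There are at most $y^{2/3}$ of them, so
their reciprocals have a finite sum. By Mertens' theorem,
$A=\sum_{p\in\cP}1/p$ tends to infinity with $x$. For a uniformly random $d\le x$,
the number of its prime factors in $\cP$ has mean $A+o(1)$ and variance $O(A)$.
Hence all but $o(x)$ of these integers have such a factor.

Suppose that $d=pj$ with $p\in\cP$, and that $d$ divides $2^{d-1}+s$. Then
$2^{j-1}\equiv-s\pmod p$, which determines $j$ modulo the order of $2$. Summing over
$p$ and over $0\le s\le12(\log_2x)^2$, the number of such $d\le x$ is
\[
O\Big((\log x)^2\sum_{p\in\cP}\big(x\,p^{-4/3}+1\big)\Big)
=O\big(x/(\log x)^2\big).\qedhere
\]
\end{proof}

\begin{remark}
When \eqref{eq:good} fails, we do not decide between $E(n)$ and $E(n)+1$. The most
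interesting case is $n=2^j-1$, where $s(n)=0$. There no certificate with $E(n)$
nodes can exist, since condition (i) is a linear relation among the $2^n$ generators
in condition (ii). Our argument also says nothing about small $n$. In particular, it
does not decide whether $\cF_{4,3}$ is universal.
\end{remark}

\end{document}
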